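\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[matrix,arrow]{xy}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}
\newenvironment{Proof}{\noindent{\it Proof.}\quad}{\hfill{\bf q.e.d.}\par\medskip}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\BW}{\mathbb{W}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\topp}{\mathrm{top}}
\newcommand{\der}{\mathrm{der}}
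\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Rep}{\mathbf{Rep}}
\DeclareMathOperator{\MHM}{\mathbf{MHM}}
\DeclareMathOperator{\Spec}{\mathbf{Spec}}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{Higher direct images in toroidal compactifications of Shimura varieties:
a proof by adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let
\[
j: M \hookrightarrow M(\FS)
\]
be a \emph{toroidal compactification} of a \emph{mixed Shimura variety}
\cite{P1}, and let
\[
i: M' \hookrightarrow M(\FS)
\]
be one of its \emph{strata}. Under the hypotheses of Section~\ref{S1}, $M'$ is
again a Shimura variety. Its group is a quotient $P' = P_1/U'$, where $P_1$ is a
subgroup of the group $P$ of $M$, and $U'$ is a vector group. The
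\emph{canonical constructions} $\mu$ and $\mu'$ turn representations of $P$ and
$P'$ into mixed sheaves on $M$ and $M'$. Wildeshaus proved that
\[
i^* j_* \circ \mu \;\cong\; \mu' \circ R(\;)^{U'} \circ \Res^P_{P_1}
\]
as functors between bounded derived categories, both for mixed Hodge modules and
for $\ell$-adic sheaves over the reflex field (\cite{W2}~Thm.~2.8 and 3.9).

We give one short proof for both statements (\ref{Hodge} and \ref{ladic}). Let
$\pi: N \to M'$ be the normal bundle of $M'$, with its coordinate hyperplanes
removed. We show that representations $\BW$ of $P_1$ define mixed sheaves
$\nu(\BW)$ on $N$. Adjunction then provides two morphisms
\[
i^* j_* \mu(\BV) \stackrel{a}{\longrightarrow} \pi_* \nu(\BV)
\stackrel{b}{\longleftarrow} \mu' \big( R\BV^{U'} \big) \; ,
\]
which can be tested on topological stalks. There, $a$ is pullback along a
homotopy equivalence. That $b$ is invertible comes down to the fact that the
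difference operator on polynomials is surjective, with the constants as its
kernel.

Four parts of the proof in \cite{W2} become unnecessary.
\begin{enumerate}
\item[(1)] In \cite{W2}~1.12--1.17, formal completions are used to identify $N$
with the Shimura variety of $P_1$, algebraically and over the reflex field. We
only use the analytic identification. The functor $\nu$ inherits its
admissibility, and its structure over the reflex field, from $\mu$.
\item[(2)] In \cite{W2}~1.2--1.3, a relative monodromy filtration is computed
from the representation theory of an auxiliary group. We note that this
filtration is stable under $P_1$, and read off its weights at one real point.
\item[(3)] The Hodge theoretic isomorphism of \cite{W2} is obtained by
determining $\mathcal{H}^0 i^* j_* \circ \mu$ and passing to a total left
derived functor.
\item[(4)] The $\ell$-adic isomorphism of \cite{W2} has a separate proof, which
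needs the equivariant formalism of \cite{P2}~\S\S\,1--2.
\end{enumerate}
The morphisms $a$ and $b$ replace both (3) and (4). Also, the hypothesis called
$(\cong)$ in \cite{W2} is no longer needed in the Hodge setting.

Several ideas are borrowed. Specialization to the normal cone is due to Verdier
\cite{V}, and its use in this problem to \cite{W2}. For smooth sheaves, which is
all we need, it is the tangential construction of Deligne (\cite{D2}~\S\,15).
The statements of \ref{stab} and \ref{limit} are those of \cite{W2}~1.1, 1.7
and 2.6; they are proved anew here. Direct images along the unipotent fibres of a
Shimura variety were expressed by Hochschild cohomology in \cite{W1}. The use of
the normalized Shimura tower in Section~\ref{S4} goes back to Pink \cite{P2}.
For minimal strata and pure data, the Hodge structures had been found by Harris
and Zucker (\cite{HZ}~(4.4.18)). The analogous formulae for the Baily--Borel
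compactification are in \cite{P2} and \cite{BW}.

No result of \cite{W2} is used. We rely on the general formalism of mixed
sheaves, on Pink's construction of $M(\FS)$ and $i$, recalled as (A)--(C) below,
and on the admissibility of the canonical construction \cite{W1}. These are
already required to formulate the theorems.

\medskip\noindent{\bf Notations and Conventions:}\quad
Terminology on Shimura data is that of \cite{P1}. Functors on sheaves are
derived. Variations of Hodge structure and lisse sheaves are placed so that the
underlying local system has degree $0$. The category of finite dimensional
algebraic representations over $F$ is $\Rep_F$. We write vector groups
additively, and put $\ee(s) = \exp(2\pi\sqrt{-1}\,s)$.

\section{Strata and their normal bundles}
\label{S1}

After fixing the data, we recall what is needed from \cite{P1}. A compactness
argument (\ref{stab}) shows that the stratum is a Shimura variety, and not just a
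quotient of one. We then describe the deformation to its normal bundle
(\ref{deform}).

\medskip
Let $(P,\FX)$ be mixed Shimura data, with reflex field $E \subset \BC$, and let
$G$ be the maximal reductive quotient of $P$. As in \cite{W2}, we assume:
\begin{enumerate}
\item[$(+)$] The connected centre of $G$ is isogenous over $\BQ$ to the product
of a split torus and a torus whose group of real points is compact.
\end{enumerate}
Let $K \le P(\BA_f)$ be open, compact and neat, and let $M$ be the Shimura
variety with
\[
M(\BC) = P(\BQ) \backslash (\FX \times P(\BA_f)/K) \; .
\]
Let $\FS$ be a $K$-admissible partial cone decomposition for which $M(\FS)$ is
algebraic.

Fix a connected component $\FX^0$ of $\FX$ and an admissible parabolic subgroup
$Q$. They determine a rational boundary component $(P_1,\FX_1)$, a connected
component $\FX_1^0$ of $\FX_1$, and an open convex cone
$C \subset \sqrt{-1}\,U_1(\BR)$, where $U_1 \trianglelefteq Q$ is the weight $-2$
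part of $P_1$. Fix $\sigma \times \{p\} \in \FS$ such that $\sigma$ lies in the
closure of $C$ and meets $C$. Let $U' = \langle \sigma \rangle \le U_1$ be the
subgroup for which $\sigma$ spans $\sqrt{-1}\,U'(\BR)$, and put
\[
c = \dim U' \; , \quad P' = P_1/U' \; , \quad
K_1 = P_1(\BA_f) \cap pKp^{-1} \; .
\]
Let $K'$ be the image of $K_1$ in $P'(\BA_f)$, and $M'$ the Shimura variety with
group $P'$ and level $K'$ attached to $\sigma$ in \cite{P1}~7.1. As in
\cite{W2}, we assume $\sigma$ to be \emph{smooth}: the lattice
$U'(\BQ) \cap K_1$ has a basis $e_1,\dots,e_c$ such that the
$\sqrt{-1}\,e_\alpha$ generate the cone $\sigma$. Right translation by $p$
reduces everything to the case $p = 1$, which we assume from now on.

\medskip\noindent
{\bf (A)} (\cite{P1}~4.7, 4.11--4.15.) The group $P_1$ is the smallest normal
$\BQ$-subgroup of $Q$ through which the morphisms $h_y$, $y \in \FX_1$, factor.
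As the $h_y$ act on $U_1$ by scalars, $P_1$ acts on $U_1$ through a character.
Call $y$ \emph{real} if $h_y$ is defined over $\BR$. Every point of $\FX_1^0$ is
uniquely of the form $uy_0$, with $u \in \sqrt{-1}\,U_1(\BR)$ and $y_0$ real.
There is an identification
\[
\FX^0 = \{ uy_0 \in \FX_1^0 \mid u \in C \} \; ,
\]
equivariant for the stabilizer of $\FX^0$ in $Q(\BR)$. A point of $\FX^0$
defines the same Hodge filtration on a representation of $P$, whether it is
viewed in $\FX$ or in $\FX_1$.

\medskip\noindent
{\bf (B)} (\cite{P1}~6.13, 6.18--6.24, 7.1--7.3.) Let $P_1(\BQ)_\sigma$ be the
stabilizer of the pair $(\FX^0,\sigma)$ in $P_1(\BQ)$. The space
\[
T = P_1(\BQ)_\sigma \backslash (\FX_1^0 \times P_1(\BA_f)/K_1)
\]
is $M^{K_1}(P_1,\FX_1)(\BC)$ or a double covering of it. Division by
$U'(\BC) \times U'(\BA_f)$ gives the projection $\pi: T \to M'(\BC)$. The
decomposition $\FS$ defines a torus embedding of $M^{K_1}(P_1,\FX_1)(\BC)$, in
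which $M'(\BC)$ is the stratum of $\sigma$. Near the stratum of $\sigma$, the
space $M(\FS)(\BC)$ is the quotient of an open subset of this torus embedding by
a group $\Delta_1$, which acts properly discontinuously and permutes the strata.
The quotient map extends $[y,g] \mapsto [y,g]$, $y \in \FX^0$, and its
restriction to $M'(\BC)$ is $i$. The group $\Delta_1$ is an arithmetic subgroup
of $(Q/P_1)(\BQ)$, contained in the image of $K \cap Q(\BA_f)$. The stabilizer
$\Delta \le \Delta_1$ of $M'(\BC)$ consists of the elements which preserve the
$P_1(\BQ)$-orbit of $(\FX^0,\sigma)$.

\medskip\noindent
{\bf (C)} (\cite{P1}~9.36, 12.4.) The canonical model of $M$ extends to a model
of $M(\FS)$ over $E$. The map $i$ is algebraic, and is defined over $E$ for the
canonical model of $M'$.

\medskip
These facts hold at every level, whether or not $\sigma$ is smooth. Pink states
(C) for special complete decompositions. This is no restriction, as pointed out
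in \cite{W2}. Indeed, (C) may be checked near one stratum at a time, and after
shrinking $K$. For small $K$, a given cone belongs to one of Pink's
decompositions (\cite{P1}~7.13, 9.29, 9.33). The two compactifications then share
a Zariski open neighbourhood of its stratum (\cite{P1}~9.25).

\begin{Lem} \label{stab}
(a) The data $(P_1,\FX_1)$ satisfy $(+)$. \\
(b) The group $\Delta$ is trivial.
\end{Lem}

\begin{Proof}
For $x \in \FX$, let $S_x \le P(\BR)$ be the group of elements which fix $x$, and
on which every $\BQ$-rational character of $P$ has absolute value $1$. The
unipotent radical of $P$ has negative weights, so the centralizer of $h_x$ in
$P_\BC$ maps isomorphically to its centralizer in $G_\BC$. The real points of the
latter are compact modulo the centre of $G$ (\cite{P1}~2.1). Hence $(+)$ implies
that all $S_x$ are compact. Conversely, compactness of $S_x^0$ for one real $x$
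implies $(+)$.

The element $u = \sqrt{-1}\,(e_1 + \dots + e_c)$ lies in the relative interior of
$\sigma$, hence in $C$. Choose a real point $y_0 \in \FX_1^0$, and put
$x = uy_0 \in \FX^0$.

(a) The group $S_{y_0}^0$, formed for $(P_1,\FX_1)$, centralizes $U_1$. It is
therefore a closed subgroup of $S_x$, and compact.

(b) Let $\Gamma$ be the stabilizer of $(\FX^0,\sigma)$ in $Q(\BQ) \cap K$. The
image of $Q(\BQ) \cap K$ in $Q/P_1$ is arithmetic, and the $P_1(\BQ)$-orbit of
$(\FX^0,\sigma)$ is finite. So the image of $\Gamma$ contains a subgroup of
finite index of $\Delta$. Since $\Delta$ is discrete and neat, it suffices to
show that this image is relatively compact in $(Q/P_1)(\BR)$.

The real points of $\FX_1^0$ form one orbit under $P_1(\BR)^0$. They even form
one orbit under $P_1^{\der}(\BR)^0$, because the centralizer of $h_{y_0}$
surjects onto $P_1/P_1^{\der}$. Given $\gamma \in \Gamma$, choose
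$\delta \in P_1^{\der}(\BR)^0$ with $\gamma y_0 = \delta y_0$. Both elements fix
$u$, since $\gamma$ permutes the $e_\alpha$ and $\delta$ centralizes $U_1$.
Rational characters of $P$ are $\pm 1$ on $\gamma$, and $1$ on $\delta$. Hence
$\delta^{-1}\gamma$ lies in the compact group $S_x \cap Q(\BR)$.
\end{Proof}

By compactness of the groups $S_x$, neat arithmetic subgroups of $P$, $P_1$ and
$P'$ act freely on the respective domains. In particular, the towers of Shimura
varieties above the levels $K$, $K_1$ and $K'$ are torsors under these groups.

For $g \in P_1(\BA_f)$, the lattice $\Lambda_g = U'(\BQ) \cap gK_1g^{-1}$ is a
positive rational multiple of $\Lambda_1$. Let $e_{\alpha,g}$ be the
corresponding multiples of the $e_\alpha$, and let $n_g$ be their sum. The rule
\[
\big( \ee(s_\alpha) \big)_\alpha \cdot [y,g] =
\Big[ \Big( \sum_\alpha s_\alpha e_{\alpha,g} \Big) y , g \Big]
\]
makes $\pi: T \to M'(\BC)$ a principal $(\BC^*)^c$-bundle, with fibres
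$\Lambda_g \backslash U'(\BC)$. The affine torus embedding defined by $\sigma$ is
the associated vector bundle $\overline{T}$, and $M'(\BC)$ is its zero section.
By (B) and \ref{stab}~(b), $i$ is an immersion, and it extends to a \emph{local
isomorphism of stratified spaces} $f$ from a neighbourhood of the zero section in
$\overline{T}$ to $M(\FS)(\BC)$.

Choose an open subvariety $X \supset M$ of $M(\FS)$ containing $M'$ as a closed
subvariety, with ideal $\mathcal{I}$. The deformation to the normal cone is
$\Spec_X \CO_X[t,\mathcal{I}t^{-1}]$; where $t \neq 0$, it equals
$X \times \BG_m$. Remove the closure of $(X - M) \times \BG_m$, call the result
$D$, and let $N \subset D$ be the fibre $t = 0$. Over $E$, we obtain
\[
\xymatrix@R-8pt{
N \ar[r]^{i_0} \ar[d]_{\pi} & D \ar[d]^{q} & M \times \BG_m \ar[l] \ar[d]^{\pr} \\
M' \ar[r]^{i} & X & M \ar[l]_{j} }
\]

\begin{Prop} \label{deform}
The morphism $t: D \to \BA^1$ is smooth, and $N(\BC) = T$ over $M'(\BC)$. Along
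this fibre, $D(\BC)$ is identified with $T \times \BC$, in such a way that
$q(v,t) = f(tv)$. Thus
\begin{equation} \label{orbit}
q \big( [y,g] , \ee(s) \big) = [ (s n_g) y , g ] \qquad (\Imag s \gg 0) \; .
\end{equation}
\end{Prop}

\begin{Proof}
The construction of $D$ commutes with local analytic isomorphisms, so $f$ allows
us to replace $X(\BC)$ by $\overline{T}$. The deformation of a vector bundle
$\overline{T}$ along its zero section is $\overline{T} \times \BC$, with
projection $(v,t) \mapsto tv$. The subset we removed is
$(\overline{T} - T) \times \BC$.
\end{Proof}

\section{Higher direct images via adjunction}
\label{S2}

This section treats the two theories of mixed sheaves at once. It reduces the
formula for $i^*j_* \circ \mu$ to a statement about smooth sheaves on $N$
(\ref{crit}).

\medskip
In the Hodge setting, $F$ is a subfield of $\BR$, mixed sheaves on $Y$ are the
objects of $D^b(\MHM_F Y_\BC)$, and \emph{smooth sheaves} are admissible
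variations of mixed Hodge structure (\cite{Sa}~Thm.~3.27). In the $\ell$-adic
setting, $F$ is a finite extension of $\BQ_\ell$, mixed sheaves are objects of
$D^b_c(Y,F)$ \cite{E}, and smooth sheaves are lisse sheaves; no condition on
weights is imposed.

Both theories have adjoint inverse and direct images, a nearby cycle functor
$\psi$ from $D - N$ to $N$, and a natural morphism
\begin{equation} \label{can}
i_0^* \CG \longrightarrow \psi (\CG|_{D-N})
\end{equation}
for $\CG$ on $D$. All of these are compatible with the forgetful functor to
complexes of sheaves on complex points, and this functor detects isomorphisms
(\cite{Sa}~2.24, \S\,4; \cite{BBD}~6.1.2, \cite{SGA7}). In the $\ell$-adic
setting we take $\psi = i_0^* \tilde{\jmath}_* \tilde{\jmath}^*$, where
$\tilde{\jmath}$ is the covering of $D - N$ given by a compatible system of roots
$t^{1/m}$, mapped to $D$. So $\psi$ is defined over $E$. Put
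\[
\Psi = \psi \circ \pr^* \; .
\]

For $\BV \in \Rep_F P$, the local system underlying the smooth sheaf $\mu(\BV)$
is
\[
\mu_\topp(\BV) = P(\BQ) \backslash (\FX \times \BV \times P(\BA_f)/K) \; .
\]
The same formula defines $\mu'_\topp$, and a functor $\nu_\topp$ from
$\Rep_F P_1$ to local systems on $T$. Write $\Res$ for restriction from $P$ to
$P_1$, and $\Inf$ for inflation from $P'$ to $P_1$.

\begin{Lem} \label{top}
We have $\Psi \circ \mu_\topp = \nu_\topp \circ \Res$ and
$\pi^* \circ \mu'_\topp = \nu_\topp \circ \Inf$.
\end{Lem}

\begin{Proof}
The map $(y,g,s) \mapsto ((sn_g)y,g)$ is $P_1(\BQ)_\sigma$-equivariant. So by
(\ref{orbit}), on the covering $t = \ee(s)$, the pullback of $\mu_\topp(\BV)$
equals the pullback of $\nu_\topp(\Res\,\BV)$ from $T$. Since $s$ ranges over a
half plane, the first equality follows. The second holds by definition.
\end{Proof}

Recall the definition of Hochschild cohomology. Resolve
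$\BW \in D^b(\Rep_F P_1)$ by a complex $I^\bullet$ of injective rational
$P_1$-modules, of arbitrary dimension, and put
$R\BW^{U'} = (I^\bullet)^{U'}$. The inclusion into $I^\bullet$ is a natural
morphism
\[
\varepsilon: \Inf \, R\BW^{U'} \longrightarrow \BW \; .
\]
The next lemma is classical.

\begin{Lem} \label{lattice}
For every lattice $\Lambda \subset U'(\BQ)$, the morphism
$R\BW^{U'} \to R\Gamma(\Lambda,\BW)$ induced by $\varepsilon$ is an isomorphism.
\end{Lem}

\begin{Proof}
We need $R\Gamma(\Lambda,I) = I^{U'}$ for injective $I$. Such an $I$ is a direct
summand of a sum of copies of $\CO(P_1)$. The $U'$-torsor $P_1 \to P'$ is trivial,
since $P'$ is affine. So as a $U'$-module, $\CO(P_1)$ is a sum of copies of
$\CO(U') = F[s_1,\dots,s_c]$, on which $\Lambda = \BZ^c$ acts by translation. The
K\"unneth formula reduces us to $c = 1$. There, the map
$\varphi(s) \mapsto \varphi(s+1) - \varphi(s)$ is surjective on $F[s]$, with
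kernel $F$.
\end{Proof}

In particular, $R\BW^{U'}$ has finite dimensional total cohomology. The category
$D^b(\Rep_F)$ is equivalent to the full subcategory of such complexes in the
derived category of all rational modules (\cite{KS}~Thm.~15.3.1). We thus regard
$R\BW^{U'}$ as an object of $D^b(\Rep_F P')$, and $\varepsilon$ as a morphism in
$D^b(\Rep_F P_1)$.

\begin{Prop} \label{crit}
Suppose that $\nu_\topp$ lifts to a functor $\nu$ from $\Rep_F P_1$ to smooth
sheaves on $N$, in such a way that the equalities of \ref{top} become
isomorphisms of smooth sheaves
\begin{equation} \label{lift}
\Psi \circ \mu \cong \nu \circ \Res \; , \qquad
\pi^* \circ \mu' \cong \nu \circ \Inf \; .
\end{equation}
Then there is a canonical isomorphism of functors on $D^b(\Rep_F P)$
\[
i^* j_* \circ \mu \;\cong\; \mu' \circ R(\;)^{U'} \circ \Res \; .
\]
\end{Prop}

\begin{Proof}
The functors $\mu$, $\mu'$ and $\nu$ are exact. The functors $\pi^*$ and $\Psi$
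can be computed term by term on complexes in the images of $\mu'$ and $\mu$.
Indeed, for Hodge modules they are induced by exact functors, up to a shift. For
$\ell$-adic sheaves, inverse images are exact, and the $\pr^*\mu(\BV)$ are
$\psi$-acyclic by \ref{top}. So (\ref{lift}) holds on bounded derived categories.

Let $\BV \in D^b(\Rep_F P)$, $\BW = \Res\,\BV$ and $\CF = \mu(\BV)$. From
(\ref{can}) for $\CG = q^*j_*\CF$, and from $\varepsilon$, we get
\begin{align*}
\pi^* i^* j_* \CF = i_0^* q^* j_* \CF & \longrightarrow \Psi \CF \cong \nu(\BW) \; , \\
\pi^* \mu'(R\BW^{U'}) \cong \nu(\Inf \, R\BW^{U'}) & \longrightarrow \nu(\BW) \; .
\end{align*}
Their adjoints
\[
i^* j_* \CF \stackrel{a}{\longrightarrow} \pi_* \nu(\BW)
\stackrel{b}{\longleftarrow} \mu'(R\BW^{U'})
\]
are natural in $\BV$. It remains to see that they induce isomorphisms on the
topological stalks at each $z \in M'(\BC)$.

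As $\pi$ is a fibre bundle, the middle stalk is the cohomology of
$\pi^{-1}(z) = \Lambda_g \backslash U'(\BC)$ with coefficients in $\BW$, that is,
$R\Gamma(\Lambda_g,\BW)$. So $b_z$ is the isomorphism of \ref{lattice}.

For $a_z$, trivialize $T$ over a small ball $B$ around $z$. Let $\BD^*$ be a
small punctured disc, $\ee: \BH \to \BD^*$ its universal covering, and
$A = \{ v \in \BC \mid \frac12 < |v| < 1 \}$. In the chart $f$, the source of
$a_z$ is $R\Gamma((\BD^*)^c \times B, \CF)$. By \ref{deform}, its target is
\[
R\Gamma((\BC^*)^c \times B, \Psi\CF) = R\Gamma(A^c \times B, \Psi\CF)
= R\Gamma(A^c \times B \times \BH, q^*\CF) \; ,
\]
and $a_z$ is pullback along
\[
A^c \times B \times \BH \longrightarrow (\BD^*)^c \times B \; , \quad
(v,w,s) \longmapsto (\ee(s)v , w) \; .
\]
This map is a homotopy equivalence, and $\CF$ is a complex of local systems.
Hence $a_z$ is an isomorphism.
\end{Proof}

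\begin{Rem} \label{compat}
The same proof, with $\nu_\topp$ in place of $\nu$, gives a topological
isomorphism. It identifies $i^*j_*$ with the cohomology of the local monodromy
group $\Lambda_g$, and the latter with Hochschild cohomology of $U'$. By
construction, the isomorphism of \ref{crit} lifts the topological one.
\end{Rem}

\section{Higher direct images in the Hodge setting}
\label{S3}

Here there is an obvious analytic candidate for $\nu$. We compare it with
$\Psi \circ \mu$ (\ref{limit}), and deduce its admissibility from the comparison.

\medskip
For $\BV \in \Rep_F P$, the morphisms $h_x$ make $\mu_\topp(\BV)$ a variation of
mixed Hodge structure $\mu(\BV)$ (\cite{P1}~1.18). It is admissible
(\cite{W1}~Thm.~2.2), and the same holds for $\mu'$. For $\BW \in \Rep_F P_1$,
let $\nu(\BW)$ be the variation on the complex manifold $T = N(\BC)$ defined by
the $h_y$, $y \in \FX_1^0$.

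We use the description of $\psi$ as a limit mixed Hodge structure
(\cite{Sa}~2.3, 3.27; \cite{SZ}). Let $\CV$ be an admissible variation on $D - N$,
with weight filtration $W_\bullet$ and unipotent monodromy $n$ around $N$. In a
flat trivialization on the covering $t = \ee(s)$, write its Hodge filtration as
$\Fil(v,s)$, so that $\Fil(v,s+1) = n \, \Fil(v,s)$. Then $\psi\CV$ is an
admissible variation on $N$. Its Hodge filtration at $v$ is
\[
\lim_{\Imag s \to \infty} \exp(-s \log n) \, \Fil(v,s) \; ,
\]
and its weight filtration is the monodromy filtration of $\log n$ relative to
$W_\bullet$.

\begin{Prop} \label{limit}
For $\BV \in \Rep_F P$, the variations $\Psi\mu(\BV)$ and $\nu(\Res\,\BV)$ are
equal.
\end{Prop}

\begin{Proof}
The local systems agree by \ref{top}. Fix $g$, put $n = n_g$, and let $\Fil_y$ be
the Hodge filtration on $\BV_\BC$ defined by $y \in \FX_1^0$. By (\ref{orbit})
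and (A), the Hodge filtration of $\pr^*\mu(\BV)$ at $([y,g],s)$ is
\[
\Fil_{(sn)y} = \exp(s \log n) \, \Fil_y \; .
\]
So the Hodge filtration of $\Psi\mu(\BV)$ at $[y,g]$ is $\Fil_y$, as required.

Its weight filtration $W'_\bullet$ is the monodromy filtration of $\log n$
relative to the weight filtration $W_\bullet$ of the $P$-module $\BV$. The group
$P_1$ preserves $W_\bullet$ and multiplies $\log n$ by scalars. By uniqueness of
relative monodromy filtrations (\cite{D1}~(1.6.13)), it preserves $W'_\bullet$.
Hence $\Gr^{W'}_m \BV$ is a representation of $P_1$, on which every $\Fil_y$
induces a pure Hodge structure of weight $m$.

Now take $y$ real. The eigenspaces $H^{\alpha,\beta}$ of $h_y$ on
$\Gr^{W'}_m \BV_\BC$ satisfy
$\overline{H^{\alpha,\beta}} = H^{\beta,\alpha}$, so they split both $\Fil_y$ and
its complex conjugate. Purity then says that $H^{\alpha,\beta} = 0$ unless
$\alpha + \beta = m$. Thus $\Gr^{W'}_m \BV$ has weight $m$ as a representation of
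$P_1$, for all $m$. This means that $W'_\bullet$ is the weight filtration of
$\Res\,\BV$.
\end{Proof}

\begin{Thm} \label{Hodge}
The diagram
\[
\xymatrix@R-8pt{
D^b(\Rep_F P) \ar[r]^{\Res} \ar[d]_{\mu} &
D^b(\Rep_F P_1) \ar[r]^{R(\;)^{U'}} &
D^b(\Rep_F P') \ar[d]^{\mu'} \\
D^b(\MHM_F M_\BC) \ar[rr]^{i^*j_*} && D^b(\MHM_F M'_\BC) }
\]
commutes up to a canonical isomorphism, which lifts the topological isomorphism
of \ref{compat}.
\end{Thm}

\begin{Proof}
Since $P_1$ is a closed subgroup of $P$, every $\BW \in \Rep_F P_1$ is a
subquotient of some $\Res\,\BV$. By \ref{limit}, $\nu(\BW)$ is a subquotient of
the admissible variation $\Psi\mu(\BV)$ on the algebraic variety $N_\BC$.

It is therefore admissible; we recall why. Admissible variations are stable under
tensor operations, kernels and cokernels (\cite{SZ}, \cite{Ka}). Let $\CV'$ be a
subvariation of rank $r$ of an admissible $\CV$. Then
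$\CL = \bigwedge^r \CV' \subset \bigwedge^r \CV$ has rank one, so it is pure and
polarizable, hence admissible. Finally, $\CV' \otimes \CL$ is the kernel of
$\CV \otimes \CL \to \bigwedge^{r+1} \CV$.

So $\nu$ takes values in smooth sheaves on $N$. The first isomorphism of
(\ref{lift}) is \ref{limit}, and the second holds by definition of $\nu$ and
$\mu'$. Apply \ref{crit}.
\end{Proof}

\begin{Rem}
In \cite{W2}, variations are placed in degree $0$ as Hodge modules. Since
$\dim M - \dim M' = c$, the lower arrow then reads $i^*j_*[-c]$.
\end{Rem}

\section{Higher direct images in the $\ell$-adic setting}
\label{S4}

To define $\nu$, we need a $K_1$-torsor over the $E$-scheme $N$. Specializing the
Shimura tower of $M$ gives a $K$-torsor. The tower of $M'$ cuts out the required
reduction to $K_1$ (\ref{descent}).

\medskip
Let $L$ run through the open normal subgroups of $K$. A superscript $L$ on $M$,
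$M'$, $T$, $i$ or $\pi$ means that $K$ is replaced by $L$; the elements $n_g$ are
kept. The lisse sheaf $\mu(\BV)$ is associated to the $K$-torsor $(M^L)_L$ and to
the action of $K$ on $\BV$ through $P(\BQ_\ell)$ (\cite{P2}~(5.1)). Its
underlying local system is identified with $\mu_\topp(\BV)$ by
$(x,v,g) \mapsto (x,g_\ell v,g)$. The same applies to $\mu'$.

Let $X^L$ be the normalization of $X$ in $M^L$. It is open in $M^L(\FS)$, which
is normal and finite over $M(\FS)$. The group $\Delta$ of level $L$ is contained
in that of level $K$, hence trivial. So by (B) and (C),
\[
i^L: M'^L \longrightarrow X^L
\]
is an immersion defined over $E$.

Let $m$ be a multiple of $[K:L]$, and let $D_m \to D$ be obtained by adjoining
$t^{1/m}$. The variety $D_m$ is smooth, and its divisor $t^{1/m} = 0$ is $N$.
Pull the $K/L$-torsor $M^L \to M$ back to $D_m - N$. Its monodromy around $N$ is
an $m$-th power in $K/L$, hence trivial. So it extends to an \'etale torsor
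$D_m^L \to D_m$. The restriction $N^L$ of this torsor to $N$ does not depend on
$m$. Nearby cycles of a lisse sheaf on a smooth family are its restriction to the
special fibre. Therefore,
\begin{equation} \label{tower}
\Psi\mu(\BV) \mbox{ is associated to $\BV$ and the $K$-torsor } (N^L)_L \; .
\end{equation}

For $[y,g] \in T^L$ and $\Imag s \gg 0$, the point
\begin{equation} \label{orbitL}
[ (sn_g)y , g ] \in M^L(\BC)
\end{equation}
depends only on $[y,g]$ and $t^{1/m} = \ee(s/m)$. This is a $K_1$-equivariant
lift of (\ref{orbit}). It gives a map of unramified coverings of $D_m(\BC)$ near
$N(\BC)$, at first for $t \neq 0$, and then by extension for $t = 0$. In this way
$T^L$ becomes an open and closed subset of $N^L(\BC)$, and
\[
N^L(\BC) = \coprod_{k \in K_1L \backslash K} T^L \cdot k \; .
\]

\begin{Prop} \label{descent}
There is an open and closed $E$-subscheme $N_1^L$ of $N^L$ with
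$N_1^L(\BC) = T^L$. The projection $\pi^L: T^L \to M'^L(\BC)$ comes from an
$E$-morphism $N_1^L \to M'^L$.
\end{Prop}

\begin{Proof}
Since $D_m^L$ is normal and $X^L$ is finite over $X$, the map
$D_m^L - N^L \to M^L$ extends to $D_m^L \to X^L$. By restriction, we get a
$K$-equivariant $E$-morphism
\[
\rho: N^L \longrightarrow X^L \; .
\]
On $T^L$, it is the limit of (\ref{orbitL}) for $\Imag s \to \infty$. As
$\sqrt{-1}\,n_g$ lies in the relative interior of $\sigma$, this limit is
$i^L \circ \pi^L$.

The sets $\rho(T^L \cdot k)$, $k \in K_1L \backslash K$, are pairwise disjoint.
To see this, let $z \in M'(\BC)$, and use $f$ to identify a small neighbourhood
$\Omega$ of $z$ in $X(\BC)$ with an open subset of $\overline{T}$. Over
$\Omega \cap T$, the covering $M^L(\BC)$ is the disjoint union of the translates
by the $k$ of the covering $T^L$. Because $X^L$ is normal, the closures of these
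translates over $\Omega$ are still disjoint. The $k$-th closure contains all
points of $\rho(T^L \cdot k)$ above $z$.

It follows that the reduced $E$-subscheme $N_1^L = \rho^{-1}(i^L(M'^L))$ has $T^L$
as its set of complex points. So it is open and closed in $N^L$. The required
morphism is $(i^L)^{-1} \circ \rho$.
\end{Proof}

\begin{Thm} \label{ladic}
Over the reflex field $E$, the diagram
\[
\xymatrix@R-8pt{
D^b(\Rep_F P) \ar[r]^{\Res} \ar[d]_{\mu} &
D^b(\Rep_F P_1) \ar[r]^{R(\;)^{U'}} &
D^b(\Rep_F P') \ar[d]^{\mu'} \\
D^b_c(M,F) \ar[rr]^{i^*j_*} && D^b_c(M',F) }
\]
commutes up to a canonical isomorphism.
\end{Thm}

\begin{Proof}
By \ref{descent}, $(N_1^L)_L$ is a $K_1$-torsor over $N$. Let $\nu(\BW)$ be the
lisse sheaf associated to it and to $\BW \in \Rep_F P_1$. Since
$N_1^L(\BC) = T^L$, the functor $\nu$ lifts $\nu_\topp$. The equivariant
$E$-morphisms
\[
N^L \longleftarrow N_1^L \longrightarrow M'^L
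\]
show that our torsor induces $(N^L)_L$ along $K_1 \to K$, and $(\pi^*M'^L)_L$
along $K_1 \to K'$. With (\ref{tower}), this gives the isomorphisms (\ref{lift}).
On complex points they come from (\ref{orbitL}) and $\pi^L$, so they lift the
equalities of \ref{top}. Apply \ref{crit}.
\end{Proof}

\begin{Rem}
(a) For general $p$, undoing the translation made in Section~\ref{S1} turns the
functor $\Res$ of \ref{ladic} into pullback along
$g \mapsto p_\ell^{-1} g p_\ell$. This is the form of the statement in
\cite{W2}. \\
(b) The isomorphisms of \ref{Hodge} and \ref{ladic} are independent of $\FS$: one
may take for $X$ the partial compactification defined by the smallest admissible
decomposition containing $\sigma \times \{p\}$.
\end{Rem}

\end{document}
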